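# Almost Every Simply Typed λ-Term Reduces Like a Worst-Case Term of Logarithmic Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asada, Kobayashi, Sin'ya and Tsukada proved that almost every closed simply typed λ-term of size $n$, with order at most $\delta$, internal arity at most $\iota$ and at most $\xi$ variables, has a β-reduction sequence whose length is $(\min\{\delta,\iota\}-1)$-fold exponential in a power of $n$. They asked whether this is optimal. We determine the height of the tower for all $\delta,\iota,\xi\ge2$. With three or more variables, the longest reduction sequence of almost every term has length $\exp_{\delta-1}(n^{\Theta(1)})$, whatever the bound on arities. With two variables, exactly $\lfloor(\delta-2)/\iota\rfloor$ exponentials are lost. Both results come from comparing a random term of size $n$ with the worst terms of size $\Theta(\log n)$.

## 1. Introduction

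Let $\beta(t)$ be the maximum length of a β-reduction sequence from $t$, and put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. Beckmann [2] showed that the largest value of $\beta(t)$ over simply typed terms of order $\delta$ and size $n$ is $\exp_\delta(\Theta(n))$.

Asada, Kobayashi, Sin'ya and Tsukada [1] studied typical terms. They fixed bounds $\delta,\iota,\xi\ge2$ on the order, the internal arity and the number of variables, and proved that almost every closed term of size $n$ satisfies
$$\beta(t)\ge\exp_{k-1}(n^p),\qquad k=\min\{\delta,\iota\},$$
for some $p>0$. They left open whether $k-1$ can be replaced by $k$. Their result also leaves a gap of arbitrarily many exponentials when $\delta$ is much larger than $\iota$.

We close both gaps. For $\xi\ge3$ we show that almost every term satisfies
$$\exp_{\delta-1}(n^p)\le\beta(t)\le\exp_{\delta-1}(n^q)$$
for some constants $p,q>0$. For $\xi=2$ the tower can be lower, and we find its exact height. In particular, $k-1$ can be replaced by $k$ if and only if $\delta>\iota$.

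The probabilistic step is an upper-bound counterpart of the parameterized infinite monkey theorem of [1]. A closed argument that is discarded cannot interact with its context, and such arguments cut a random term into pieces of size $O(\log n)$. It then remains to determine the worst case under bounds on arities and variables. With three variables, functions of arity one already give a tower of full height. With two variables, a closure can capture only one function, and this costs one exponential for every $\iota$ orders.

Section 2 states the results. Section 3 proves the comparison with the worst case. Section 4 constructs terms with long reductions. Section 5 proves the upper bound for two variables and completes the proof of the main theorem. Section 6 discusses related work, and Section 7 concludes.

## 2. Main Results

### 2.1. The Length of β-Reductions of Almost Every Term

We use the setting of [1]. Types are built from one base type $\mathtt o$. A type $\tau=\tau_1\to\cdots\to\tau_r\to\mathtt o$ has *arity* $r$. Its *order* is $\max(\{0\}\cup\{\mathrm{ord}(\tau_i)+1\}_i)$, and its *internal arity* is the maximum of $r$ and the internal arities of the $\tau_i$. Terms carry type annotations and contain no constants. The size $|t|$ is the number of nodes in the syntax tree. A binder whose variable is unused is written $\lambda*$ and does not count as a variable.

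Let $\Lambda=\Lambda(\delta,\iota,\xi)$ be the set of α-equivalence classes of closed terms such that:

- the type of every subterm has order at most $\delta$ and internal arity at most $\iota$;
- the term can be written with at most $\xi$ variable names.

Choosing names from the root downwards shows that the second condition holds exactly when every subterm has at most $\xi$ free variables.

A property holds for *almost every* term if its proportion among the terms of size $n$ in $\Lambda$ tends to $1$. Logarithms are binary. Throughout, $\delta,\iota,\xi\ge2$ are fixed, constants may depend on them, and
$$h=\begin{cases}\delta&\text{if }\xi\ge3,\\ \delta-\lfloor(\delta-2)/\iota\rfloor&\text{if }\xi=2.\end{cases}$$

**Theorem 2.1.** *There are $p,q>0$ such that almost every term $t\in\Lambda$ of size $n$ satisfies the following.*

1. *If $\xi\ge3$ or $\delta\le\iota+1$, then $h=\delta$ and $\exp_{\delta-1}(n^p)\le\beta(t)\le\exp_{\delta-1}(n^q)$.*
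2. *Otherwise, $\exp_{h-1}(n^p)\le\beta(t)\le\exp_{h-1}\big(2^{(\log n)^q}\big)$.*

In both cases, $h-1$ is the largest $e$ for which almost every term satisfies $\beta(t)\ge\exp_e(n^{p})$ with some $p>0$. If $\delta\le\iota$, then $h=\min\{\delta,\iota\}$, so the bound of [1] is optimal up to the value of $p$. If $\delta>\iota$, then $h\ge\iota+1$, so that bound is too small by at least one exponential.

### 2.2. Typical Terms and Worst-Case Terms

For $m\ge2$, let $W(m)=\max\{\beta(t)\mid t\in\Lambda,\ |t|\le m\}$. Theorem 2.1 follows from two results.

**Theorem 2.2 (Transfer).** *There are $p,q>0$ such that almost every term $t\in\Lambda$ of size $n$ satisfies*
$$W(p\log n)\le\beta(t)\le(1+W(q\log n))^n.$$

**Theorem 2.3 (Worst Case).** *We have $\exp_h(\Omega(m))\le W(m)\le\exp_h(m^{O(1)})$. If $h=\delta$, then $W(m)=\exp_\delta(\Theta(m))$.*

The lower bound in Theorem 2.2 is a direct application of [1]. The upper bound for $h=\delta$ in Theorem 2.3 is Beckmann's.

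## 3. Proof of the Transfer Theorem (Theorem 2.2)

### 3.1. The Grammar of Terms

We use two facts from [1, Sections 2.2 and 4].

**(G1)** There is an unambiguous, strongly connected, aperiodic regular tree grammar whose nonterminals $N_{\Gamma;\tau}$ generate syntax trees of terms of type $\tau$ with free variables exactly $\Gamma$. Each rule produces one variable, abstraction or application node. The set $\Lambda$ is in size-preserving bijection with the disjoint union of the languages of the $N_{\emptyset;\tau}$.

**(G2)** If $t_m\in\Lambda$ and $|t_m|=O(m)$, then for some $p>0$ almost every term of size $n$ has $t_{\lceil p\log n\rceil}$ as a subterm. This is the infinite monkey theorem of [1] for families of trees, applied to the grammar in (G1).

### 3.2. Seals

A *seal* is a subterm $(\lambda*.u)\,s$ in which $s$ is closed and of type $\mathtt o\to\mathtt o$. For $t\in\Lambda$, consider the seals that do not lie inside the argument of another seal. Replacing their arguments $s_1,\dots,s_r$ by $\lambda x.x$ gives a term $t^\circ\in\Lambda$, the *core* of $t$.

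**Lemma 3.1.** *With $B=\max(\{0\}\cup\{\beta(s_i)\}_i)$, we have $1+\beta(t)\le(1+\beta(t^\circ))(1+B)$.*

*Proof.* The fundamental lemma of maximality [11] states that
$$\beta((\lambda x.u)\,v\,\vec w)=1+\beta(u[v/x]\,\vec w)+\begin{cases}0&\text{if }x\in\mathrm{FV}(u),\\ \beta(v)&\text{otherwise.}\end{cases}\tag{3.1}$$
Take fresh variables $c_1,\dots,c_r$, and let $\theta$ substitute $s_i$ for $c_i$. Call a term *guarded* if each $c_i$ occurs only in subterms $(\lambda*.u)\,c_i$, as the argument. We show that $\beta(g\theta)\le(1+B)\beta(g)$ for guarded $g$, by induction on $(\beta(g),|g|)$.

If $g=\lambda x.g_1$ or $g=x\,g_1\cdots g_l$, then the $g_i$ are guarded, and $\beta$ is the sum of its values on them, both before and after substitution. Now let $g=(\lambda x.u)\,v\,\vec w$. If $v=c_i$, then $x$ is unused, and (3.1) gives
$$\beta(g\theta)=1+\beta(s_i)+\beta((u\,\vec w)\theta)\le(1+B)(1+\beta(u\,\vec w))=(1+B)\beta(g).$$
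Otherwise $v$ and $u[v/x]\,\vec w$ are guarded, and we apply the induction hypothesis to them in (3.1).

Finally, let $g$ be $t$ with each $s_i$ replaced by $c_i$. Then $g\theta=t$. Also $\beta(g)\le\beta(t^\circ)$, because $t^\circ$ is a substitution instance of $g$. ∎

### 3.3. Cores Are Small

**Lemma 3.2.** *For some $q$, in almost every term of size $n$, every closed subterm $s$ satisfies $|s^\circ|\le q\log n$.*

*Proof.* The generating functions of the nonterminals satisfy
$$y_N(z)=z\sum_{N\to a(N_1,\dots,N_l)}y_{N_1}(z)\cdots y_{N_l}(z).$$
This polynomial system is nonnegative, proper, nonlinear, irreducible and aperiodic. By the Drmota–Lalley–Woods theorem [6, Theorems VII.5 and VII.6], the $y_N$ have a common radius of convergence $\rho$, the values $y_N(\rho)$ are finite, and $[z^n]y_N=\Theta(\rho^{-n}n^{-3/2})$.

Generate a tree $T$ from $N$ by choosing each rule independently with probability $\rho\prod_i y_{N_i}(\rho)/y_N(\rho)$. Each finite tree $T$ has probability $\rho^{|T|}/y_N(\rho)$. Hence $\Pr(|T|=n)=\Theta(n^{-3/2})$, and $T$ is uniform conditionally on its size.

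The mean matrix $A$ of this branching process is diagonally similar to the Jacobian $\mathcal J(\rho)$ of the system. For $0<z<\rho$ we have $y'=\mathcal J(z)y'+y/z$ with $y,y'>0$, so $\mathcal J(z)$ has spectral radius less than $1$. By continuity and irreducibility, there is a vector $v>0$ with $Av\le v$.

The term $\lambda x^{\mathtt o}.(\lambda*.x)(\lambda y^{\mathtt o}.y)$ contains a seal, and every nonterminal reaches $N_{\emptyset;\mathtt o\to\mathtt o}$, whose language is infinite. So there is an $L$ such that, from every nonterminal, with positive probability a seal occurs at depth at most $L-2$ and its argument reaches depth $L$.

Define a second branching process. The children of a node are its descendants at distance $L$, except those in the argument of a seal at distance at most $L-2$. Whether a node is such a seal is determined by the first $L$ levels of rules. The mean matrix $A'$ is at most $A^L$, with a strict inequality in every row. Thus $A'v<v$ in every coordinate.

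Explore the second process one individual at a time. The total $v$-weight of the unexplored individuals has bounded increments, with conditional mean at most some $-\varepsilon<0$. By Azuma's inequality, the total progeny has an exponential tail. The number $\kappa(T)$ of nodes of $T$ outside all arguments of seals is at most $2^L$ times that progeny. Hence $\Pr(\kappa(T)>m)\le Ce^{-cm}$ for constants $C,c>0$, from every nonterminal.

Given the rules chosen before the $i$-th node in preorder, the subtree at that node is a fresh sample. A union bound over $i\le n$ therefore gives
$$\Pr\big(\text{some subtree has }\kappa>m\ \big|\ |T|=n\big)=O(n^{5/2}e^{-cm}).$$
Take $m$ to be a large multiple of $\log n$, and note that $|s^\circ|\le3\kappa(s)$. There are finitely many $N_{\emptyset;\tau}$, so the lemma follows. ∎

### 3.4. Main Proof

*Proof of Theorem 2.2.* For the lower bound, apply (G2) to terms $t_m$ attaining $W(m)$. For the upper bound, let $t$ satisfy Lemma 3.2. By Lemma 3.1 and induction on $|s|$, every closed subterm $s$ satisfies $1+\beta(s)\le(1+W(q\log n))^{|s|}$. ∎

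## 4. Explosive Terms under Bounds on Arities and Variables

From now on, $J=\delta-1$. In this section, for $u,v,s$ of type $\mathtt o$, we abbreviate $(\lambda*.u)\,v$ by $u+v$ and $(\lambda x.s)\,w$ by $\mathsf{let}\ x=w\ \mathsf{in}\ s$.

Regard $+$ as a formal symbol. Interpret $\mathtt o$ as $\mathbb N$, the symbol $+$ as addition, and function types as sets of monotone functions, ordered pointwise. Suppose that $s:\mathtt o$ has only the free variable $k:\mathtt o$, and has value $N$ at $k=1$. Then $s$ reduces, without contracting any $+$, to a sum of $N$ copies of $k$. The $N-1$ remaining redexes can be contracted one at a time, so
$$\beta(\lambda k.s)\ge N-1.\tag{4.1}$$

Both constructions below use a *zero* $Z_j$, a *successor* $S_j[f]$ and an *evaluator* $E_J[f]$. We write $\langle n\rangle_j$ for the value at $k=1$ of $S_j$ applied $n$ times to $Z_j$. The explosive term is
$$X_m=\lambda k.\ \mathsf{let}\ f=Z_J\ \mathsf{in}\ \underbrace{\mathsf{let}\ f=S_J[f]\ \mathsf{in}\ \cdots\ \mathsf{let}\ f=S_J[f]\ \mathsf{in}}_{m}\ E_J[f].$$
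It has size $O(m)$, and its body has value $E_J(\langle m\rangle_J)$.

### 4.1. Two Variables

**Lemma 4.1.** *If $\xi=2$, then $W(m)\ge\exp_h(\Omega(m))$.*

*Proof.* Put $\rho_0=\mathtt o$, $Z_0=k$, $S_0[y]=y+y$ and $E_0[y]=y$. Call $j\ge1$ a *doubling level* if $\rho_{j-1}$ has arity less than $\iota$, and define:

| | $\rho_j$ | $Z_j$ | $S_j[f]$ | $E_j[f]$ |
|---|---|---|---|---|
| doubling | $\rho_{j-1}\to\rho_{j-1}$ | $\lambda y.S_{j-1}[y]$ | $\lambda y.f(f\,y)$ | $E_{j-1}[f\,Z_{j-1}]$ |
| otherwise | $\rho_{j-1}\to\mathtt o$ | $\lambda y.E_{j-1}[y]$ | $\lambda y.f\,S_{j-1}[y]$ | $f\,Z_{j-1}$ |

The type $\rho_j$ has order $j$ and internal arity at most $\iota$. The only possible free variables are $k$ in $Z_j$, $f$ in $S_j[f]$, and $f,k$ in $E_j[f]$. By induction, all their subterms have at most two free variables. Thus $X_m\in\Lambda(\delta,\iota,2)$.

At a doubling level, $\langle n\rangle_j$ is the $2^n$-th iterate of $S_{j-1}$, so $E_j(\langle n\rangle_j)=E_{j-1}(\langle2^n\rangle_{j-1})$. At the other levels, $\langle n\rangle_j=E_{j-1}\circ S_{j-1}^n$, so $E_j(\langle n\rangle_j)=E_{j-1}(\langle n\rangle_{j-1})$. Also $E_0(\langle n\rangle_0)=2^n$.

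The levels that are not doubling are $\iota+1,2\iota+1,\dots$. So exactly $h-1$ of the levels $1,\dots,J$ are doubling, and the body of $X_m$ has value $\exp_h(m)$. Apply (4.1). ∎

### 4.2. Three Variables

With a third variable we can pack a function and its next argument into one function. This lets us use only the pure types $\pi_0=\mathtt o$ and $\pi_{j+1}=\pi_j\to\mathtt o$.

**Lemma 4.2.** *If $\xi\ge3$, then $W(m)\ge\exp_\delta(\Omega(m))$.*

*Proof.* For $z:\mathtt o$, define the classical maps $\mathrm{up}_j^z$ from $\pi_j$ to $\pi_{j+1}$ and $\mathrm{dn}_j^z$ from $\pi_{j+1}$ to $\pi_j$ (cf. [8]):
$$\mathrm{up}^z_0[v]=\lambda*.v,\qquad \mathrm{dn}^z_0[v]=v\,z,$$
$$\mathrm{up}^z_{j+1}[v]=\lambda w.v\,\mathrm{dn}^z_j[w],\qquad \mathrm{dn}^z_{j+1}[v]=\lambda w.v\,\mathrm{up}^z_j[w].$$
They are monotone in $z$, and $\mathrm{dn}^0_j\circ\mathrm{up}^0_j$ is the identity. For $f:\pi_j$ and $x:\pi_{j-1}$, put
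$$P_j[f,x]=\lambda y.\ \mathsf{let}\ z=f\,y\ \mathsf{in}\ z+\mathrm{up}^z_{j-1}[x]\,y.$$
Then $P_j(f,x)\ge f$ and $\mathrm{dn}^0_{j-1}(P_j(f,x))\ge x$.

Define $Z_1=\lambda y.y+y$, $S_1[f]=\lambda y.f(f\,y)$, $A_0=k$, and, for $j\ge1$,
$$\begin{aligned}
Z_{j+1}&=\lambda p.\ S_j[p]\ \mathrm{dn}^k_{j-1}[p],\\
S_{j+1}[F]&=\lambda p.\ \mathsf{let}\ z=F\,p\ \mathsf{in}\ \mathsf{let}\ x=\mathrm{dn}^z_{j-1}[p]\ \mathsf{in}\\
&\qquad\ \mathsf{let}\ f=\lambda x'.F\,P_j[p,x']\ \mathsf{in}\ F\,P_j[f,x],\\
A_j&=P_j[Z_j,A_{j-1}],\qquad E_J[f]=f\,A_{J-1}.
\end{aligned}$$

We check the number of variables. The subterms of $P_j[f,x]$ have their free variables within $\{f,x,y\}$, within $\{x,y,z\}$, or within $z$ and two variables of an up or dn map. The bodies of the three lets in $S_{j+1}[F]$ have free variables $\{F,p,z\}$, $\{F,p,x\}$ and $\{F,f,x\}$, and the body of $\lambda x'$ has $\{F,p,x'\}$. The terms $Z_j$ and $A_j$ have at most $k$ free. So every subterm of $X_m$ has at most three free variables. All its types are among $\pi_0,\dots,\pi_\delta$, and hence $X_m\in\Lambda$.

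Say that $F$ of type $\pi_{j+1}$ has *strength* $N$ if $F(p)\ge S_j^N(p)(\mathrm{dn}^0_{j-1}p)$ for all $p$. By monotonicity, this implies
$$F(P_j(f,x))\ge S_j^N(f)(x)\quad\text{for all }f,x.\tag{4.2}$$
The value of $Z_{j+1}$ has strength $1$. Suppose that $F$ has strength $N$. In the definition of $S_{j+1}[F]$, (4.2) gives $f\ge S_j^N(p)$. A second use of (4.2) shows that $S_{j+1}(F)$ has strength $2N$.

Therefore $\langle n\rangle_{j+1}$ has strength $2^n$, and (4.2) gives
$$\langle n\rangle_{j+1}(A_j)\ge\langle2^n\rangle_j(A_{j-1}).$$
Since $\langle n\rangle_1(A_0)=\exp_2(n)$, the body of $X_m$ has value at least $\exp_\delta(m)$. Apply (4.1). ∎

## 5. The Upper Bound for Two Variables and Proof of the Main Theorem

We first prove $W(m)\le\exp_h(m^{O(1)})$ for $\xi=2$. Section 5.1 bounds $\beta(t)$ by the output of a program whose closures capture at most one function. Sections 5.2–5.5 bound the depth of its calls, one order at a time. The idea is that passing down one order costs an exponential only through calls that return their results, and returning lowers the arity.

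### 5.1. Unary Programs

A *code* is a simply typed abstraction
$$\lambda x.(v_1:=e_1;\ \dots;\ v_r:=e_r;\ y),$$
where each $e_i$ is $0$, $1$, a sum of two variables, an application of one variable to another, or a code. Its size is $1+r$ plus the sizes of the codes among the $e_i$. A *unary program* is a closed code of type $\mathtt o\to\mathtt o$ such that:

- every code in it has at most one free variable of function type;
- all its types have order at most $J$ and internal arity at most $\iota$.

Its *output* is its value in $\mathbb N$ at $0$.

**Lemma 5.1.** *For every $t\in\Lambda(\delta,\iota,2)$ there is a unary program of size $O(|t|)$ whose output is at least $\beta(t)$.*

*Proof.* We use Gandy's method [7]. Interpret $\mathtt o$ as $(\mathbb N,>)$ and function types as sets of strictly monotone functions, with the pointwise strict order. By induction on types, define
$$\begin{gathered}
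f\oplus n=f+n\ \text{ at type }\mathtt o,\qquad(f\oplus n)(a)=f(a)\oplus n,\\
\mathrm{col}_{\mathtt o}(n)=n,\qquad\mathrm{col}_{\sigma\to\tau}(f)=\mathrm{col}_\tau(f(0_\sigma)),\\
0_{\mathtt o}=0,\qquad0_{\sigma\to\tau}(a)=0_\tau\oplus\mathrm{col}_\sigma(a).
\end{gathered}$$
These operations are strictly monotone in each argument. Interpret variables and application as usual, and $\lambda x.s$ as $a\mapsto[\![s]\!]_{x:=a}\oplus(\mathrm{col}(a)+1)$. A redex then has a strictly larger value than its contractum, and every context preserves the strict order. Hence $\beta(t)\le\mathrm{col}([\![t]\!])$.

We express $[\![t]\!]$ by a term $t^*$ with a primitive $\mathsf{let}$. At function types, $f\oplus n$ is expressed by $\mathsf{let}\ y=f,\ z=n\ \mathsf{in}\ \lambda x.(y\,x)\oplus z$. The operations $\mathrm{col}$ and $0_\tau$ are expressed by their definitions. When all the terms involved have order at most $J$, put
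$$\begin{gathered}
x^*=x,\qquad(s\,u)^*=s^*u^*,\\
(\lambda x.s)^*=\lambda x.\,s^*\oplus(\mathrm{col}(x)+1)\quad\text{if }x\in\mathrm{FV}(s),\\
(\lambda*.s)^*=\mathsf{let}\ y=s^*\ \mathsf{in}\ \lambda x.\,y\oplus(\mathrm{col}(x)+1).
\end{gathered}$$

A subterm $s$ of order $\delta$ is neither a variable nor an argument. We translate it together with a list $\vec y$ of variables holding just enough arguments to bring its order below $\delta$. An empty list is omitted. The two further clauses are
$$\begin{aligned}
(s\,u;\vec y)^*&=\mathsf{let}\ y=u^*\ \mathsf{in}\ (s;y\,\vec y)^*\quad\text{if $s$ has order }\delta,\\
(\lambda x.s;y\,\vec y)^*&=\mathsf{let}\ x=y\ \mathsf{in}\ (s;\vec y)^*\oplus(\mathrm{col}(x)+1).
\end{aligned}$$

Supply the arguments $0_{\tau_i}$ to $t$ in this way, and flatten the lets. The result computes $\mathrm{col}([\![t]\!])$, has size $O(|t|)$, and has order at most $J$. If $x\in\mathrm{FV}(s)$, then $\lambda x.s$ has at most one free variable, because $\xi=2$. Each of the other abstractions introduced has at most one free variable of function type. ∎

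### 5.2. Activations and Lines

Fix a unary program of size $M$, and run it by call by value. We write "poly" for $M^{O(1)}$.

Each call opens a *frame*. The frames form a finite tree, and we identify a call with its frame. Each frame executes fewer than $M$ instructions. The *order* and *arity* of a call are those of the type of its callee.

An addition at most doubles the largest number computed so far. So if the frame tree has depth $D$, the output is at most
$$2^{M^{D+1}}.\tag{5.1}$$
Numbers do not affect the frame tree, and we ignore them from now on.

Let $D_{j,a}$ be the largest number of consecutive calls on a branch that all have order greater than $j$ and arity at least $a$. Put $D_j=1+D_{j,1}$. Then $D_J=1$ and $D_{j,\iota+1}=0$, and our goal is to bound $D_0$.

The *tail* of a closure is the function it captures, if there is one. Its *chain* consists of itself, its tail, the tail of its tail, and so on. Closures created by different executions of an instruction are distinct.

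Fix a level $1\le j\le J$. A *head* is a closure of order at most $j$. The *block* of a head $V$ is the part of its chain before the next head. That next head, if it exists, is $\mathrm{base}(V)$. An *activation* of $V$ consists of the frame of a call to $V$ and all frames reached from it through calls of order greater than $j$. The activations partition the frame tree, and each has depth at most $D_j$.

Within an activation we treat calls to heads as atomic. Every variable of function type then holds one of the following *objects*:

- a closure created in the activation, or a member of the block of $V$; its *predecessor* is its tail;
- a *proxy*, a new object standing for the result of a call to a head; it is created by the calling frame, and its predecessor is the callee;
- $\mathrm{base}(V)$ or the argument of $V$, regarded as distinct objects without predecessors.

Objects of the last two kinds have order at most $j$, and the argument has order less than $j$. The *line* of an object consists of the object and its iterated predecessors.

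The next lemma says that an object hidden behind a small arity stays hidden, except inside calls of small arity.

**Lemma 5.2.** *Let a frame $F$ of an activation of $V$ hold an object $Y$ whose line contains $y$. Suppose one of the following.*

- *(a) The object $y$ was created in the subtree of a call $C$ of arity $c$, and $F$ is outside that subtree. Let $G$ be the lowest common ancestor of $C$ and $F$.*
- *(b) We have $y=\mathrm{base}(V)$, and a member of the block other than $V$ has arity less than $c$. Let $G$ be the root of the activation.*

*Then some object on the line from $Y$ to $y$, inclusive, has arity less than $c$, or some call on the path from $G$ to $F$, excluding $G$, has arity less than $c$.*

*Proof.* Call such an object or call a witness. We use induction on the time at which $F$ obtains $Y$. There are two initial cases. In (a), $Y$ is the result of $C$ and has arity $c-1$. In (b), $Y$ is the tail of $V$, and the given member of the block is on its line. The other cases are as follows.

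- If $F$ creates $Y$, use the witness for its predecessor, which $F$ holds.
- If $Y$ is the argument of $F$, use the witness for $Y$ in the parent frame.
- If $Y$ is the tail of the callee of $F$, use the witness for that callee in the parent frame. If this witness is the callee itself, the call $F$ is a witness.
- If $Y$ is returned by a child $F'$, use the witness for $Y$ in $F'$. If this witness is the call $F'$, then $Y$ has arity less than $c$. ∎

Now also fix $1\le a\le\iota$. A closure, object or call is *high* if it has order at least $j$ and arity at least $a$. The *high line* of an object is the longest initial part of its line consisting of high objects.

Given a high line, call a frame *productive* if it creates an object of that line. A subtree of the activation is *$b$-good* if every call on a path from its root to a productive frame in it, including both ends, has arity at least $b$. Let $X_{j,a}\ge1$ be the least upper bound, over all activations and high lines, on the number of productive frames in an $(a+1)$-good proper subtree. Counting frames gives
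$$X_{j,a}\le M^{D_{j,a+1}}.\tag{5.2}$$

**Lemma 5.3.** *At most $H_{j,a}:=M(2MD_j)^\iota X_{j,a}$ objects of a high line are created in the activation.*

*Proof.* For $b\le a$, let $n(b)\ge1$ bound the number of productive frames in a $b$-good subtree. Put $n(a+1)=X_{j,a}$.

In a $b$-good subtree, let $Y$ be the newest object of the high line created there. Let $P$ be the path from the root of the subtree to the frame that creates $Y$. At most $MD_j$ subtrees hang off $P$.

In one of these, let $C$ be a call of arity $c\le a$ on a path to a productive frame. That frame creates an object $y$ on the line of $Y$. All objects from $Y$ to $y$ have arity at least $a$. By Lemma 5.2(a), some call on $P$ has arity less than $c$, so $c>b$.

Thus the subtrees hanging off $P$ are $(b+1)$-good, and we may take $n(b)=2MD_j\,n(b+1)$. The whole activation is $1$-good, and each frame creates fewer than $M$ objects. ∎

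### 5.3. Passing Down One Order

A *rank at level $j$ with bound $R$* assigns an integer $r(V)\in[1,R]$ to each head, so that $r(V')<r(V)$ whenever the head $V'$ is created in an activation of $V$. At level $J$, code size is a rank with bound $M$.

**Lemma 5.4.** *Suppose there is a rank at level $j$ with bound $R$. Put $K=(H_{j,a}+1)R+1$ and $B=RK^M$. Then:*

1. $D_{j-1,a}\le(B+1)D_j$.
2. *If $a=1$ and $j\ge2$, there is a rank at level $j-1$ with bound $B$.*

*For $j=J$, both statements hold with $B=M$. Moreover, a chain has at most $M$ consecutive closures of order $J$.*

*Proof.* For a head $V$, let $g(V)$ be the largest code size in its block, and put $w(V)=r(V)K^{g(V)}$. For any closure $Y$, take the longest initial part of its chain consisting of high closures. Let $\Psi(Y)$ be the sum of $w$ over the closures of order exactly $j$ in this part. For an object, $\Psi$ refers to the closure it stands for. For a head, put
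$$\Psi^*(V)=w(V)+\Psi(\mathrm{base}(V)),$$
where a missing base contributes $0$. We claim that in every activation of $V$:

- (i) every object $Y$ has $\Psi(Y)<\Psi^*(V)$, and every head $V'$ created there has $\Psi^*(V')<\Psi^*(V)$;
- (ii) if $V$ is high, then $\Psi(Y)<\Psi(V)$ for every object $Y$ held in the root frame or in a frame reached from it through high calls only.

We use induction on the number of frames below the call. The callee of a high proxy is high and has order $j$. By (ii) for that call, the proxy has smaller $\Psi$ than its predecessor. Following the high line of $Y$, we find that $\Psi(Y)$ is at most the sum of the following:

- the weights of at most $H_{j,a}$ heads created in the activation;
- $\Psi(\mathrm{base}(V))$, if the high line reaches $\mathrm{base}(V)$.

For $\Psi^*(V')$, use the high line of $\mathrm{base}(V')$ and add $w(V')$.

Every closure created in the activation has code size less than $g=g(V)$. Hence a head created there has weight at most $RK^{g-1}$, unless its block meets the block of $V$. In that case its base is $\mathrm{base}(V)$, so at most one head in our sum is of this kind. Its weight is at most $(r(V)-1)K^g$. The weights in the sum therefore total at most
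$$(r(V)-1)K^g+(H_{j,a}+1)RK^{g-1}<w(V).\tag{5.3}$$
This proves (i).

For (ii), if the whole block of $V$ is high, then $\Psi(V)=\Psi^*(V)$. Otherwise $\Psi(V)=w(V)$. By Lemma 5.2(b) with $c=a$, the high line of $Y$ then does not reach $\mathrm{base}(V)$, and (5.3) gives $\Psi(Y)<w(V)$.

Every head except the program itself is created in some activation. By (i), $\Psi^*\le B$ for all heads.

Along a sequence of consecutive high calls, (ii) shows that the positive integer $\Psi$ strictly decreases from each callee of order $j$ to the next. So there are at most $B$ such calls. They separate runs of at most $D_j-1$ calls of larger order. This proves statement 1.

If $a=1$, then $\Psi=\Psi^*$ on closures of order $j$. An activation of $V$ at level $j-1$ is composed of level-$j$ activations: one of $V$, and others of closures of order $j$ called within it. Repeated use of (i) shows that $\Psi^*$ is a rank at level $j-1$. This proves statement 2.

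For $j=J$, let $w(V)$ be the code size instead. An activation is now a single frame, and the closures in the sum come from distinct instructions of the code of $V$. Their weights therefore total less than $w(V)$, which replaces (5.3). We obtain $\Psi^*\le M$, and the case $a=1$ gives the last assertion. ∎

### 5.4. The Second Order from the Top

The bound (5.2) is sufficient except in one case, where it would cost an extra exponential. We treat that case directly.

**Lemma 5.5.** *If $J\ge3$, then $X_{J-2,\iota-1}\le2^{\mathrm{poly}}$.*

*Proof.* Call a closure or call *wide* if it has order at least $J-1$ and arity $\iota$. No call returns a wide closure. The *stack* of a closure is the longest initial part of its chain consisting of wide closures.

*Step 1: stacks have polynomial length.* Work at level $J-1$ with $a=\iota$, where "high" means "wide". By Lemma 5.4 for $j=J$, we have $D_{J-1}\le M+2$, and there is a rank with bound $M$. By (5.2), $X_{J-1,\iota}=1$. Hence $H=H_{J-1,\iota}$ is polynomial.

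For a head $V$, let $\ell(V)$ be the length of the stack of $\mathrm{base}(V)$. Let the head $V'$ be created in an activation of $V$. No proxy is wide, so the stack of $\mathrm{base}(V')$ consists of at most $H$ new closures, at most $M$ members of the block of $V$, and possibly the stack of $\mathrm{base}(V)$. Thus $\ell(V')\le\ell(V)+H+M$. Since the rank decreases, $\ell\le M(H+M)$.

Any stack consists of at most $M$ closures of order $J$, then at most one block, then at most the stack of a base. So all stacks have polynomial length.

Lemma 5.4 at this level with $a=1$, together with (5.2) and $D_{J-1,2}\le M+1$, also gives $D_{J-2}\le2^{\mathrm{poly}}$.

*Step 2: counting turns.* Now work at level $J-2$ with $a=\iota-1$. Fix a high line and an $\iota$-good proper subtree. Let $\mathcal T$ consist of the frames on the paths from its root to its productive frames. All calls in $\mathcal T$ are wide.

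Each $G\in\mathcal T$ has two stacks, that of its callee and that of its argument; the second may be empty. Let $\omega(G)$ be the sum of their total code sizes, and let $\gamma(G)$ be the largest code size in them. By Step 1, $\omega(G)\le\Omega$ for some polynomial bound $\Omega$.

Let $G'\in\mathcal T$ be a child of $G$. Since wide closures are never returned, each closure in the stacks of $G'$ either was created by $G$, or lies in the stack of the tail of the callee of $G$, or lies in the stack of its argument. The closures created by $G$ have total code size less than that of its callee. Consequently,
$$\gamma(G')\le\gamma(G),\qquad\text{and}\qquad\omega(G')<\omega(G)\ \text{ if the stacks of $G'$ are disjoint.}\tag{5.4}$$

Call the step from $G$ to $G'$ a *turn* if $G'$ is not the earliest child of $G$ in $\mathcal T$. We claim:

> If this step is a turn, $G''\in\mathcal T$ is at or below $G'$, and the stacks of $G''$ share a closure, then $\gamma(G'')<\gamma(G)$.

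Let $y$ be an object of the high line created under an earlier child of $G$. A newer object of the high line is created under $G''$. So $y$ lies on the line of the callee or of the argument of $G''$.

Each closure in the stacks of $G''$ was created either before the root of $\mathcal T$ was called or by an ancestor of $G''$. Thus $y$ is in neither stack. It therefore lies beyond the shared closure, and hence on both lines. So every closure in both stacks is newer than $y$. Each must have been created by $G$ or by a frame between $G$ and $G''$, and therefore has code size less than $\gamma(G)$. This proves the claim.

Cut a downward path in $\mathcal T$ into segments at its turns. Apart from the first segment, at most $M$ segments contain a frame whose stacks intersect, by the claim and the monotonicity of $\gamma$. By (5.4), at most $\Omega$ consecutive segments contain no such frame. Hence every path has at most $\tau=(M+1)(\Omega+1)$ turns.

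A frame of $\mathcal T$ is determined by its depth, the depths of the turns above it, and the child chosen at each turn. Therefore
$$|\mathcal T|\le D_{J-2}\,(MD_{J-2}+1)^\tau\le2^{\mathrm{poly}}.\qquad∎$$

### 5.5. Counting the Exponentials

**Lemma 5.6.** *If $\xi=2$, then $W(m)\le\exp_h(m^{O(1)})$.*

*Proof.* For $k\ge0$ and $1\le a\le\iota$, put
$$e(k,a)=k-\lfloor(k+a-1)/\iota\rfloor.$$
Then $e(0,a)=0$, and for $k\ge1$ we have
$$e(k,a)\ge e(k,\iota)=e(k-1,1),\qquad e(k,a)=1+e(k-1,a+1)\quad(a<\iota).$$
Since $\iota\ge2$, the only pair with $k\ge1$ and $e(k,a)=0$ is $(1,\iota)$. Let $e'$ agree with $e$, except that $e'(1,\iota)=1$.

We show by induction on $k$ that, at level $j=J-k$, the number $B$ of Lemma 5.4 and $D_{j-1,a}$ are at most $\exp_{e'(k,a)}(\mathrm{poly})$. For $k=0$, this is the case $j=J$ of that lemma.

Let $k\ge1$. By the induction hypothesis with $a=1$, both $D_j$ and the bound $R$ of a rank at level $j$ are at most $\exp_{e(k-1,1)}(\mathrm{poly})$. Moreover, $X_{j,a}\le\exp_{e(k,a)}(\mathrm{poly})$, as the following cases show.

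- If $a=\iota$, then $X_{j,a}=1$.
- If $(k,a)=(2,\iota-1)$, then $e(k,a)=1$, and Lemma 5.5 applies.
- Otherwise, (5.2) and the induction hypothesis give $X_{j,a}\le\exp_{1+e(k-1,a+1)}(\mathrm{poly})$.

Since $e'(k,a)\ge1$, bounds of the form $\exp_{e'(k,a)}(\mathrm{poly})$ are closed under products and $M$-th powers. Lemmas 5.3 and 5.4 complete the induction.

At level $j=1$ we have $k=\delta-2$ and $e(\delta-2,1)=h-2$. Hence $D_0\le\exp_{h-2}(\mathrm{poly})$. By (5.1), the output is at most $\exp_h(\mathrm{poly})$, and Lemma 5.1 finishes the proof. ∎

### 5.6. Proof of the Main Theorem

*Proof of Theorem 2.3.* The lower bounds are Lemmas 4.1 and 4.2. If $h=\delta$, the upper bound is Beckmann's theorem [2]: a term of size $m$ whose subterms have order at most $\delta$ satisfies $\beta(t)\le\exp_\delta(O(m))$. Otherwise $\xi=2$, and Lemma 5.6 applies. ∎

*Proof of Theorem 2.1.* We have $h\ge2$. For such $h$ and $x\ge0$,
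$$\exp_h(c\log n)=\exp_{h-1}(n^c),\qquad\exp_h(x)^n\le\exp_h(x+\log n).$$
Substitute the bounds of Theorem 2.3 into Theorem 2.2, and adjust the constants. ∎

## 6. Related Work

The closest work is [1], from which we take the model, the grammar, the infinite monkey theorem and the strategy of planting a small explosive term. Its explosive terms are Beckmann's towers of Church numerals, whose arity grows with the order. This is the source of the parameter $\min\{\delta,\iota\}$ there. Nakamura et al. [10] later proved an almost-everywhere hardness result for higher-order model checking. It concerns complexity in the size of the automaton, rather than the length of reductions.

Worst-case bounds in terms of the order are due to Schwichtenberg [12] and Beckmann [2]. Clairambault [4] gave related bounds for linear head reduction. Statman [13] showed that two variables restrict the expressiveness of the untyped calculus. We know of no earlier bound on reduction lengths that accounts for both the arity and the number of variables.

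For untyped terms, typical behavior depends on the model. Almost all terms are strongly normalizing in the model of David et al. [5], and almost none are in the model of Bendkowski et al. [3]. Logarithmic-size extremal patterns are familiar in conditioned branching processes; see Kortchemski and Vetter [9] for recent sharp results. Lemma 3.2 is an estimate of this kind, obtained by a standard subcriticality argument.

## 7. Conclusion

For all $\delta,\iota,\xi\ge2$, we have determined the height of the tower that describes the longest β-reduction sequence of almost every term. When $\xi\ge3$ or $\delta\le\iota+1$, the length is $\exp_\delta(\Theta(\log n))$, which has the same precision as Beckmann's worst-case bound $\exp_\delta(\Theta(n))$.

Three questions remain. For $\xi=2$ and $\delta\ge\iota+2$, we have located the argument of $\exp_h$ only between $\Omega(\log n)$ and $(\log n)^{O(1)}$. We do not know whether $p$ and $q$ in Theorem 2.1(1) can be taken arbitrarily close. Finally, our probabilistic argument needs a finite grammar, so it says nothing about terms with unboundedly many variables.
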